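\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,enumerate,lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tp}{T_{\mathrm{perc}}}
\newcommand{\Td}{T_{\mathrm{det}}}
\newcommand{\Tc}{T_{\mathrm{cov}}}
\newcommand{\capa}{\mathrm{Cap}(\alpha,d)}

\title{A contour argument for percolation times\\ in dynamic Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

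\begin{document}
\maketitle

\begin{abstract}\noindent
Balls with i.i.d.\ radii are centred at the points of a Poisson process and move as independent isotropic $\alpha$-stable processes, $\alpha<2$. We show that, above the critical intensity, the time until a target lies in the unbounded component has an exponential tail, uniformly over all motions of the target. This sharpens a theorem of Gracar, Jahnel, L\"uchtrath and Vu, whose bound has a diverging correction in the exponent. Their multiscale analysis is replaced by one union bound over sequences of Peierls contours, and the only estimate needed on the motion is that its density is bounded. We also give short proofs of their results on detection and coverage.

\bigskip\noindent
{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60D05, 60G52}
\end{abstract}

\section{Introduction}
In a mobile geometric graph, the nodes of a spatial network move at random, and links appear and disappear as nodes come into and out of range. Such graphs model wireless networks and the spread of infections. A basic question is how long a given participant has to wait until it is connected to the bulk of the network.

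The model goes back to van den Berg, Meester and White~\cite{BMW}, and this waiting time, the \emph{percolation time}, was first studied by Sinclair and Stauffer~\cite{SS}. For Brownian nodes with a fixed radius, Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} bounded its tail by $\exp(-ct/\log^{3+6/d}t)$. They also found asymptotics for the \emph{detection} and \emph{coverage} times. Gracar, Jahnel, L\"uchtrath and Vu~\cite{GJLV} extended all three results to stable motions and random radii. Their bound for the percolation time is $\exp(-ct/f(t))$ for an arbitrary $f\to\infty$, and they leave open whether $f$ can be removed.

Both \cite{PSSS} and \cite{GJLV} control the density of nodes through a hierarchy of space-time scales, coupling the nodes with a new Poisson process at each scale. In~\cite{GJLV} the coupling uses two-sided heat-kernel bounds, H\"older regularity and soft local times. Recently, Srinivasan, Dhara and Honnappa~\cite{SDH} obtained independent trials more directly: they discard the trajectories seen in earlier trials and thin the rest. Applying this in boxes around the target, for diffusions on a manifold, they get a stretched exponential bound with exponent $1/3$.

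Here we use the same discarding device, but at each trial we discard only the nodes near a contour that explains why the trial failed. We then wait for a time proportional to the length of that contour. This gives a short proof at a single scale, and it removes both the correction $f$ and the growth condition that~\cite{GJLV} imposes on the motion of the target.

Section~\ref{sec:setting} defines the model, states the results and explains the idea. The main theorem is proved in Sections~\ref{sec:perc}--\ref{sec:witness}. Sections~\ref{sec:det} and~\ref{sec:cov} are independent of these and treat detection and coverage.

\section{Setting and main results}\label{sec:setting}
Let $d\ge1$, $\lambda>0$ and $\alpha\in(0,2]$. Let $X$ be the L\'evy process in $\R^d$ started at the origin $o$ with $\E e^{\mathrm i\langle\xi,X_t\rangle}=e^{-t|\xi|^\alpha}$. Writing $|S|$ for the volume of a Borel set $S$, Fourier inversion gives
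\begin{equation}\label{eq:density}
\P(X_t\in S)\le\kappa\,|S|\,t^{-d/\alpha},\qquad \kappa:=(2\pi)^{-d}\int_{\R^d}e^{-|\xi|^\alpha}\,\dx\xi .
\end{equation}
Nodes start from a Poisson process of intensity $\lambda$ and are displaced by independent copies of $X$. Node $i$ has position $X^i_t$ at time $t$ and carries an independent copy $R_i$ of a radius $R\geq0$ with $0<\E R^d<\infty$. The \emph{dynamic Boolean model} is
\[
\G_t:=\bigcup_i B_{R_i}(X^i_t),\qquad t\ge0,
\]
where balls are open. More generally, $B_r(A)$ is the open $r$-neighbourhood of a set $A$. A \emph{target} moves along a measurable function $g\colon[0,\infty)\to\R^d$. The probability space is complete, and the constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Percolation time}
For $d\geq2$, let $\lambda_c$ be the critical intensity for $\G_0$ to have an unbounded component. Let $\G_t^\infty$ be the union of the unbounded components of $\G_t$, and put
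\[
\Tp^g:=\inf\{t\ge0\colon g(t)\in\G_t^\infty\}.
\]

\begin{theorem}[Percolation time]\label{thm:perc}
Let $d\ge2$, $\alpha\in(0,2]$ and $\lambda>\lambda_c$. There is $c>0$, depending only on $d$, $\alpha$, $\lambda$ and the law of $R$, such that for every $g$ and every $t\ge0$,
\[
\P(\Tp^g\ge t)\le
\begin{cases}
\exp(-ct)&\text{if }d>\alpha,\\
\exp\big(-ct/\log(2+t)\big)&\text{if }d=\alpha=2.
\end{cases}
\]
\end{theorem}

\begin{remark}
The first case covers all $\alpha<2$ and $d\ge2$. It contains \cite[Theorem~2.5]{GJLV}, because $e^{-ct}\le e^{-ct/f(t)}$ as soon as $f(t)\ge1$. By conditioning, the bound also holds for a random target that is independent of the nodes. For a static target the order of the exponent is optimal: see Theorem~\ref{thm:det}(i) if $d>\alpha$, and \cite[Section~1]{PSSS} for planar Brownian nodes with a fixed radius.
\end{remark}

\subsection{Detection times}
Let $d>\alpha$ and $\Td^g:=\inf\{t\ge0\colon g(t)\in\G_t\}$. Write $\Gamma^g_t:=\{X_s+g(s)\colon s\le t\}$ and $\Gamma_t:=\Gamma^o_t$, and set
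\[
\capa:=\lim_{t\uparrow\infty}\tfrac1t\,\E|B_1(\Gamma_t)|,\qquad \varrho:=\capa\,\E R^{d-\alpha}.
\]
This limit is the capacity of the unit ball~\cite{Getoor}. As in~\cite{GJLV}, it is the only property of the constant that is used.\footnote{For $\alpha<2$, the closed form printed in~\cite{GJLV} appears to lack the factor $\Gamma(d/2)/\big(\Gamma(\alpha/2)\Gamma(1+(d-\alpha)/2)\big)$. Nothing below depends on a closed form.} The next statement is \cite[Theorem~2.1]{GJLV}.

\begin{theorem}[Detection time]\label{thm:det}
Let $\alpha\in(0,2]$ and $d>\alpha$.
\begin{enumerate}[(i)]
\item As $t\uparrow\infty$, $\P(\Td^o>t)=\exp(-\lambda\varrho t(1+o(1)))$, with a non-negative $o(1)$ term.
\item There is $c=c(\alpha,d)\in(0,1]$ such that $\P(\Td^g>t)\le\exp(-c\lambda\varrho t)$ for all $g$ and $t$.
\item If the target is an independent L\'evy process $Y$, then $\frac1t\log\P(\Td^Y>t)$ converges to its supremum over $t\ge1$, which lies in $(-\infty,0)$.
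\item If $g_b(t)=bt\psi$ with $\psi\ne o$, then $\lim_{b\uparrow\infty}\lim_{t\uparrow\infty}\frac1t\log\P(\Td^{g_b}>t)=-\infty$.
\end{enumerate}
\end{theorem}

\subsection{Coverage time}
Put $\Tc(A):=\inf\{t\ge0\colon A\subset\bigcup_{s\le t}\G_s\}$. Let $M(A,\eps)$ be the least number of $\eps$-balls that cover $A$. The set $A$ has Minkowski dimension $\beta$ if $M(A,\eps)=\eps^{-\beta+o(1)}$ as $\eps\downarrow0$. The next statement is \cite[Theorem~2.4]{GJLV}.

\begin{theorem}[Coverage time]\label{thm:cov}
Let $\alpha\in(0,2]$ and $d>\alpha$. If $A$ has Minkowski dimension $\beta>0$, then
\[
\lim_{k\uparrow\infty}\frac{\E\Tc(kA)}{\log k}=\frac{\beta}{\lambda\varrho}.
\]
\end{theorem}

\subsection{Discussion and outlook}
The obstacle in Theorem~\ref{thm:perc} is that connection to infinity is not a local event. A box large enough to decide it up to an error $e^{-ct}$ is too large to be refreshed by the motion in bounded time. Failure to connect, however, has a thin explanation: a contour of bad blocks around the target. A contour of $n$ blocks has probability exponentially small in $n$, and volume only $O(n)$. We can therefore afford to wait for a time of order $n$ after seeing it. By~\eqref{eq:density}, all past contours together then spoil a fraction of the nodes that is at most a small multiple of $\sum_m m^{-d/\alpha}$.

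We quote two results on static percolation, from~\cite{DT} and~\cite{FH}. They play the role that \cite{DT} and \cite{PP} play in~\cite{GJLV}, and neither involves any motion. Our argument does not identify the exponential rate of the percolation time, and it would be interesting to do so.

For detection and coverage we keep the outline of~\cite{PSSS,GJLV}: void probabilities, occupation times and a second moment. The savings are that one moment bound replaces the geometric lemmas of~\cite{GJLV}, and that an averaging argument replaces its estimates on hitting distant balls.

\section{Proofs}

\subsection{Proof of percolation time}\label{sec:perc}
Give each node two further independent labels $U_i,U_i'$, uniform on $(0,1)$. The first is used for thinning and the second for sprinkling. The quadruples $(X^i,R_i,U_i,U'_i)$ form a Poisson process, so its restrictions to disjoint sets of paths are independent. By a \emph{configuration of intensity $\lambda'$} we mean a Poisson process on $\R^d$ of intensity $\lambda'$ with i.i.d.\ marks distributed as $(R_1,U_1')$.

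The proof has two inputs. The first is a form of the Peierls argument for the static model.

\begin{prop}[Witnesses]\label{prop:witness}
Let $d\ge2$ and let $\eta$ be a configuration of intensity $\lambda'>\lambda_c$. There are constants $a,v>0$ and a countable set $\W$ of \emph{witnesses} as follows. Each $w\in\W$ has a size $n_w\in\{1,2,\dots\}$, a Borel set $S_w\subset\R^d$ with $|S_w|\le vn_w$, and an event $E_w$ determined by the points in $S_w$. Moreover:
\begin{enumerate}[(a)]
\item if $o$ is not in an unbounded component of the union of the balls of $\eta$, then $\eta\in E_w$ for some $w$;
\item the probabilities $p_w:=\P(\eta\in E_w)$ satisfy $\sum_{w\in\W}p_we^{an_w}\le1$.
\end{enumerate}
\end{prop}

The second is the discarding device of~\cite{SDH}, in the form that we need.

\begin{prop}[Decoupling]\label{prop:dec}
Let $0<\lambda'<\lambda$ and $k\ge0$. Let $0\le t_1<\dots<t_{k+1}$ be deterministic times and $S_1,\dots,S_k$ deterministic Borel sets with
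\begin{equation}\label{eq:cond}
\kappa\sum_{j=1}^k|S_j|\,(t_{k+1}-t_j)^{-d/\alpha}\le1-\lambda'/\lambda.
\end{equation}
Then there is a rule that accepts or rejects each node $i$ on the basis of $(X^i,U_i)$ alone, such that every accepted node has $X^i_{t_j}\notin S_j$ for all $j\le k$, and the accepted nodes form a configuration of intensity $\lambda'$ at time $t_{k+1}$.
\end{prop}

We prove these in Sections~\ref{sec:dec} and~\ref{sec:witness}, and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Fix $\lambda'\in(\lambda_c,\lambda)$ and take $a,v,\W$ from Proposition~\ref{prop:witness}. Fix $t>0$ and choose $\Delta\ge1$ with
\begin{equation}\label{eq:Delta}
\kappa v\,\Delta^{-d/\alpha}\sum_{1\le m\le t}m^{-d/\alpha}\le1-\lambda'/\lambda .
\end{equation}
If $d>\alpha$, then $\Delta$ can be chosen independently of $t$. If $d=\alpha=2$, we can take $\Delta=C\log(2+t)$. It therefore suffices to show that $\P(\Tp^g\ge t)\le e^{-at/\Delta}$.

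\medskip\noindent\textbf{Step 1: A configuration for each word.}
A word $\bw=(w_1,\dots,w_k)\in\W^k$, $k\ge0$, determines times and sets
\[
t_j:=\Delta(n_{w_1}+\dots+n_{w_{j-1}})\quad(1\le j\le k+1),\qquad S_j:=g(t_j)+S_{w_j}\quad(1\le j\le k).
\]
These are deterministic, and they do not change when the word is extended. Call $\bw$ \emph{open} if $t_{k+1}<t$, and \emph{complete} if $k\ge1$ and $t_k<t\le t_{k+1}$.

Let $\bw$ be open. The integers $N_j:=(t_{k+1}-t_j)/\Delta$ satisfy $N_1\le t$, $N_{k+1}=0$ and $N_j-N_{j+1}=n_{w_j}$. Hence
\[
\sum_{j=1}^k|S_j|\,(t_{k+1}-t_j)^{-d/\alpha}
\le v\Delta^{-d/\alpha}\sum_{j=1}^k(N_j-N_{j+1})N_j^{-d/\alpha}
\le v\Delta^{-d/\alpha}\sum_{1\le m\le t}m^{-d/\alpha},
\]
so \eqref{eq:cond} holds by~\eqref{eq:Delta}. Let $\eta_\bw$ consist of the nodes accepted in Proposition~\ref{prop:dec}, at their positions at time $t_{k+1}$, shifted by $-g(t_{k+1})$. This is a configuration of intensity $\lambda'$.

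\medskip\noindent\textbf{Step 2: Independence along a word.}
For a complete word $\bw=(w_1,\dots,w_k)$, let
\[
A_\bw:=\bigcap_{j=1}^k\big\{\eta_{(w_1,\dots,w_{j-1})}\in E_{w_j}\big\}.
\]
The $j$-th event here is determined by the nodes that are in $S_j$ at time $t_j$ and were outside $S_i$ at time $t_i$ for every $i<j$. For different $j$ these sets of paths are disjoint. The events are therefore independent, and
\[
\P(A_\bw)=p_{w_1}\cdots p_{w_k}.
\]

\medskip\noindent\textbf{Step 3: The union bound.}
Suppose that $\Tp^g\ge t$, and let $\bw\in\W^k$ be open. Then $g(t_{k+1})\notin\G^\infty_{t_{k+1}}$. Since $\eta_\bw$ uses a subset of the nodes, $o$ is not in an unbounded component of its balls. By~(a), $\eta_\bw\in E_w$ for some $w$. Starting from the empty word, append such a $w$ for as long as the word is open. This ends in a complete word $\bw$ for which $A_\bw$ occurs. Every complete word has $n_{w_1}+\dots+n_{w_k}\ge t/\Delta$, so
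\[
\P(\Tp^g\ge t)\le\sum_{\bw\text{ complete}}\ \prod_jp_{w_j}
\le e^{-at/\Delta}\sum_{\bw\text{ complete}}\ \prod_jp_{w_j}e^{an_{w_j}}.
\]
The last sum is at most one, by Kraft's inequality. Indeed, by~(b) we can draw i.i.d.\ letters that equal $w$ with probability $p_we^{an_w}$, and a dummy letter otherwise. Each product is the probability that this sequence begins with $\bw$. These events are disjoint, because no complete word is a prefix of another.
\end{proof}

\subsection{Proof of the decoupling}\label{sec:dec}
\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Write $s=t_{k+1}$ and
\[
h(x):=\P\big(x+X_{t_j}-X_s\notin S_j\text{ for all }j\le k\big).
\]
By \eqref{eq:density}, \eqref{eq:cond} and a union bound, $h\ge\lambda'/\lambda$ everywhere. Accept node $i$ if $X^i_{t_j}\notin S_j$ for all $j\le k$ and $U_i\le\lambda'/(\lambda h(X^i_s))$. By the restriction and mapping theorems~\cite{LP}, the positions of the accepted nodes at time $s$ form a Poisson process. Its marks are still i.i.d., since the rule ignores them. Substituting $x=y+X_s$, the mean number of its points in a Borel set $B$ is
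\[
\lambda\,\E\int_{\R^d}\I\{y+X_s\in B,\ y+X_{t_j}\notin S_j\ \forall j\le k\}\,\frac{\lambda'}{\lambda h(y+X_s)}\,\dx y
=\lambda'\int_B\frac{h(x)}{h(x)}\,\dx x=\lambda'|B|.\qedhere
\]
\end{proof}

\subsection{Construction of the witnesses}\label{sec:witness}
This section is a static renormalisation of the usual kind~\cite{Grimmett}. For a fixed radius, the good blocks could be taken from~\cite{PP}. As our radii are random, we construct them from the following two results, using the familiar idea of gluing paths in a slab where their projections cross; see~\cite{DST}.

A \emph{horizontal crossing} of a square is a path in the horizontal strip containing the square whose first vertex is to the left of the square, whose last vertex is to its right, and whose other vertices are inside it. Vertical crossings are defined likewise.

\begin{description}
\item[Slabs] \cite[Theorem~1.4]{DT}. Let $d\ge2$, $\E R^d<\infty$ and $\lambda_0>\lambda_c$. There is $K<\infty$ such that, at intensity $\lambda_0$, the origin lies with positive probability in an unbounded component of the union of the balls that have radius at most $K$ and centre in $\R^2\times[-K,K]^{d-2}$.

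\item[Crossings] \cite[Theorem~2.4]{FH}. Take a Poisson process of intensity $\rho$ in $\R^2$ with i.i.d.\ marks in a Polish space. Join pairs of points by a measurable rule that depends only on their marks and their displacement, has bounded range, and is unchanged when a symmetry of the square is applied to the displacement. Suppose that the graph almost surely has an infinite component for $\rho=\rho_0$, and at most one for each $\rho\ge\rho_0$. Then for each $\rho>\rho_0$ there is $c>0$ such that, for all large $\ell$, the square $[-\ell,\ell]^2$ has at least $c\ell$ vertex-disjoint horizontal crossings with probability at least $1-e^{-c\ell}$.
\end{description}

The uniqueness hypothesis holds whenever any two marked points, added to the process, are connected with positive probability; see \cite[Theorem~12.1]{CL} and the comments after \cite[Assumption~2.3]{FH}.

\begin{proof}[Proof of Proposition~\ref{prop:witness}]\ \par
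\noindent\textbf{Step 1: Reduction to a slab.}
Choose $\lambda_c<\lambda_0<\lambda_1<\lambda'$ and take $K$ from the slab theorem. After a dilation we may assume that $K=1$. From now on we ignore all points of $\eta$ except those in $\Sigma:=\R^2\times[-1,1]^{d-2}$ with radius in $(0,1]$. Colour a point \emph{blue} if its label is at most $\lambda_1/\lambda'$, and \emph{red} otherwise. The two colours are independent Poisson processes. Let $\theta>0$ be the probability that $o$ lies in an unbounded component of the blue balls.

Join two blue points if their balls meet. We locate points by their projections to $\R^2$, so edges have length at most $2$. Regarding the other $d-2$ coordinates and the radius as a mark, the crossing theorem applies to the blue graph. Indeed, there is an infinite component already at intensity $\lambda_0$, almost surely by ergodicity. Also, any two balls centred in $\Sigma$ are joined by a chain of further balls with positive probability.

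\medskip\noindent\textbf{Step 2: Good squares.}
Let $\ell\ge16$ be an integer. For $z\in\Z^2$, put
\[
Q_z:=z+[-\ell,\ell]^2,\qquad Q_z^+:=z+[-\ell-3,\ell+3]^2 .
\]
A blue path \emph{spans} $Q_z$ horizontally if it stays in $Q_z^+$ and has vertices within distance $6$ of the left and of the right side of $Q_z^+$. Vertical spanning is defined likewise. We note three facts.
\begin{enumerate}[(F1)]
\item A crossing of $Q_z$ spans $Q_{z'}$, in the same direction, whenever $|z-z'|_\infty\le1$.
\item If one path spans $Q_z$ horizontally and another vertically, then they have vertices within distance $12$ of each other. To see this, draw them as polygonal curves and attach segments of length at most $6$ leading to the sides of $Q_z^+$. The resulting curves must meet.
\item An infinite blue path that starts from a ball containing $o$ has an initial piece that spans some $Q_z$ with $|z|_\infty\le2\ell$. To see this, stop it when its bounding rectangle first has a side of length at least $2\ell$. Both sides are then at most $2\ell+2$, and we take for $z$ a lattice point nearest to the centre of the rectangle.
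\end{enumerate}
Call $Q_z$ \emph{good} if it has a blue crossing in each direction, and any two blue paths that span it in the same direction are connected by blue and red balls centred in $z+[-\ell-15,\ell+15]^2$. We claim that, for large $\ell$,
\begin{equation}\label{eq:good}
\P(Q_z\text{ is not good})\le e^{-c\sqrt\ell}.
\end{equation}

By the crossing theorem and a Poisson tail bound, the following holds outside an event of probability $C\ell^2e^{-\sqrt\ell}$. The square $Q_z$ has at least $c\ell$ disjoint blue crossings in each direction, and each unit lattice square in $Q_z^+$ holds at most $\sqrt\ell$ blue points. Condition on such a blue process, and fix two paths $\pi,\pi'$ that span $Q_z$, say horizontally.

For a point $u$, let $D(u)$ be the part of $\Sigma$ within planar distance $12$ of $u$. The red balls centred in $D(u)$ cover $D(u)$ with a probability $\delta>0$ that does not depend on $u$ or $\ell$. By (F2), the $i$-th vertical crossing has vertices $u_i,u_i'$ such that $D(u_i)$ contains a vertex of $\pi$ and $D(u_i')$ contains a vertex of $\pi'$. If both of these convex sets are covered, then $\pi$ and $\pi'$ are connected. By the Harris inequality, this has probability at least $\delta^2$.

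The crossings are disjoint and there are at most $\sqrt\ell$ blue points per unit square. So each of the sets $D(u_i)\cup D(u_i')$ meets at most $C\sqrt\ell$ of the others, and we can select $c\sqrt\ell$ disjoint ones. These give independent attempts. Thus $\pi$ and $\pi'$ fail to be connected with probability at most $(1-\delta^2)^{c\sqrt\ell}$. It suffices to treat, in each direction, one spanning path from each component of the blue graph in $Q_z^+$ that has one. This leaves at most $C\ell^5$ pairs, and \eqref{eq:good} follows.

\medskip\noindent\textbf{Step 3: Contours.}
Call $y\in\Z^2$ a \emph{good block} if $Q_z$ is good for all $z\in\Z^2$ with $|z-2\ell y|_\infty\le2\ell$, and a \emph{bad block} otherwise. This is determined by the points in
\[
\Lambda_y:=\big(2\ell y+(-4\ell,4\ell)^2\big)\times[-1,1]^{d-2}.
\]
Put $v:=|\Lambda_y|$. By~\eqref{eq:good}, the probability $q$ that a block is bad tends to $0$ as $\ell\uparrow\infty$. Distinct blocks that are congruent modulo $4$ have disjoint sets $\Lambda_y$. Hence $n$ given blocks are all bad with probability at most $q^{n/16}$.

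A \emph{contour} is either the single block $0$ or a circuit of blocks around $0$, with diagonal steps allowed. There are at most $n8^n$ contours with $n$ blocks. We define two kinds of witnesses.
\begin{itemize}
\item One witness has $n_w=1$ and $S_w=\Lambda_0$. Its event $E_w$ is that no blue path starts from a ball containing $o$ and spans some $Q_z$ with $|z|_\infty\le2\ell$. By (F3), $p_w\le1-\theta$.
\item Each contour $w$ is a witness. Here $n_w$ is its number of blocks, $S_w=\bigcup_{y\in w}\Lambda_y$, and $E_w$ is the event that all its blocks are bad.
\end{itemize}
Choose $a>0$ with $(1-\theta)e^a<1$. For large $\ell$,
\[
\sum_wp_we^{an_w}\le(1-\theta)e^a+\sum_{n\ge1}n\big(8e^aq^{1/16}\big)^n\le1,
\]
which is~(b).

For~(a), suppose that no $E_w$ occurs. Then a blue path from a ball containing $o$ spans some $Q_{z_0}$ with $|z_0|_\infty\le2\ell$, say horizontally. Since no contour is entirely bad, planar duality gives an infinite nearest-neighbour path of good blocks from $0$. Hence there is an infinite self-avoiding nearest-neighbour path $z_0,z_1,\dots$ in $\Z^2$ with every $Q_{z_i}$ good. Choose a horizontal crossing $\pi_i$ of each $Q_{z_i}$. By (F1) and goodness, the path from $o$ is connected to $\pi_0$, and each $\pi_i$ is connected to $\pi_{i+1}$. So $o$ lies in an unbounded component.
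\end{proof}

This completes the proof of Theorem~\ref{thm:perc}.

\subsection{Proofs for detection times}\label{sec:det}
From here on $d>\alpha$. We start with the one volume estimate that is needed.

\begin{lemma}[Volume bounds]\label{lem:vol}
There is $C=C(\alpha,d)$ such that, for all $r,t\ge0$,
\begin{equation}\label{eq:vol}
\big(\E|B_r(\Gamma_t)|^2\big)^{1/2}\le C(r^d+tr^{d-\alpha}).
\end{equation}
Moreover, $\frac1t\E|B_R(\Gamma_t)|$ is at least $\varrho$ for all $t>0$, and tends to $\varrho$ as $t\uparrow\infty$.
\end{lemma}
\begin{proof}
Let $\tau_0=0$ and $\tau_{i+1}=\inf\{s>\tau_i\colon|X_s-X_{\tau_i}|>1\}$. The gaps between these times are i.i.d.\ and positive, so $\P(\tau_i\le1)\le e(\E e^{-\tau_1})^i$ decays geometrically. The set $B_1(\Gamma_1)$ is covered by the balls $B_2(X_{\tau_i})$ with $\tau_i\le1$, so its volume is square integrable. By scaling, $|B_r(\Gamma_t)|$ has the law of $r^d|B_1(\Gamma_{t/r^\alpha})|$ for $r>0$. Cutting time into unit intervals now gives~\eqref{eq:vol}.

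The function $t\mapsto\E|B_1(\Gamma_t)|$ is subadditive, so the limit defining $\capa$ exists and is an infimum. Scaling gives the second claim for a fixed radius. Dominated convergence, using~\eqref{eq:vol}, extends it to $R$.
\end{proof}

Let $F\subset\R^d$ be finite. A node started at $x$ covers a point of $F+g(s)$ at time $s$ if and only if $x\in F+B_R(g(s)-X_s)$. Since $X$ is symmetric, the Poisson void probability gives, as in \cite[Lemma~3.1]{PSSS},
\begin{equation}\label{eq:void}
\P\big((F+g(s))\cap\G_s=\emptyset\text{ for all }s\le t\big)=\exp\big(-\lambda\,\E|F+B_R(\Gamma^g_t)|\big).
\end{equation}
With $m^g(t):=\E|B_R(\Gamma_t^g)|$, we get $\P(\Td^g>t)\le e^{-\lambda m^g(t)}$. Equality holds if $g$ is c\`adl\`ag. Indeed, $g$ is then locally bounded, so $m^g$ is finite by~\eqref{eq:vol}, and right-continuous by dominated convergence.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
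Part~(i) follows from Lemma~\ref{lem:vol}. For~(ii), fix $r>0$ and put
\[
Z_y:=\int_0^t\I\{|X_s+g(s)-y|<r\}\,\dx s,\qquad
J^g(r):=\sup_{s\ge0}\int_0^\infty\P\big(|X_u+g(s+u)-g(s)|<2r\big)\,\dx u.
\]
By Fubini's theorem, $\E\int Z_y\,\dx y=t|B_r(o)|$ and $\E\int Z_y^2\,\dx y\le2t|B_r(o)|J^g(r)$. As $Z_y=0$ outside $B_r(\Gamma^g_t)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\E|B_r(\Gamma^g_t)|\ge\frac{t\,|B_r(o)|}{2J^g(r)}.
\end{equation}
By~\eqref{eq:density}, the integrand in $J^g(r)$ is at most $\min\{1,Cr^du^{-d/\alpha}\}$, so $J^g(r)\le Cr^\alpha$. Averaging over the radius proves~(ii), and also shows that $\varrho>0$.

For~(iii), we have $\P(\Td^Y>t)=\E e^{-\lambda m^Y(t)}>0$, where $m^Y$ is computed with $Y$ frozen. Also, $m^Y(t+t')\le m^Y(t)+m^{Y'}(t')$, where $Y':=Y_{t+\cdot}-Y_t$ is a copy of $Y$ independent of $(Y_s)_{s\le t}$. Hence $-\log\P(\Td^Y>t)$ is finite, non-decreasing and subadditive. Fekete's lemma and~(ii) give the claim.

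For~(iv), the inner limit exists because $m^{g_b}$ is subadditive. For each $r>0$, dominated convergence gives $J^{g_b}(r)\to0$ as $b\uparrow\infty$. Now apply \eqref{eq:CS} and Fatou's lemma.
\end{proof}

\subsection{Proofs for coverage times}\label{sec:cov}
\begin{proof}[Proof of Theorem~\ref{thm:cov} (upper bound)]
Fix a small $\eps>0$ and cover $kA$ by $M=k^{\beta+o(1)}$ balls of radius $\eps$. Such a ball is covered once its centre is detected with the radii $(R_i-\eps)_+$. Put $\varrho_\eps:=\capa\,\E(R-\eps)_+^{d-\alpha}$. By \eqref{eq:void} and Lemma~\ref{lem:vol},
\[
\E\Tc(kA)\le\int_0^\infty\min\{1,Me^{-\lambda\varrho_\eps t}\}\,\dx t=\frac{1+\log M}{\lambda\varrho_\eps}.
\]
Divide by $\log k$, let $k\uparrow\infty$, and then let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov} (lower bound)]
Fix $\eps>0$ and $0<b<\beta/(\lambda\varrho)$, and put $t:=b\log k$. Let $x_1,\dots,x_M$ be a maximal subset of $kA$ with mutual distances at least $2$, so that $M\ge M(kA,2)=k^{\beta+o(1)}$. Let $N$ count the $x_i$ outside $\bigcup_{s\le t}\G_s$, and write $S:=B_R(\Gamma_t)$. By~\eqref{eq:void}, each $x_i$ is counted with probability $p:=e^{-\lambda\E|S|}=k^{-b\lambda\varrho+o(1)}$. Thus $\E N=Mp$ grows at least like a positive power of $k$. Likewise, $x_i$ and $x_j$ are both counted with probability
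\[
p^2e^{\lambda I_{ij}}\le p,\qquad\text{where}\quad I_{ij}:=\E|(S+x_i)\cap(S+x_j)|.
\]

We show that most overlaps $I_{ij}$ are small. Put $r:=t^{1/\alpha}$ and $S':=B_r(\Gamma_t)$, and let $I'_{ij}$ be defined as $I_{ij}$ with $S'$ in place of $S$. By~\eqref{eq:vol}, for large $k$,
\[
I_{ij}\le I'_{ij}+C\,\E\big[R^d\I\{R>r\}\big]\le I'_{ij}+\eps .
\]
For each $y$, the unit balls around those points $y-x_j$ that lie in $S'$ are disjoint and contained in $B_{r+1}(\Gamma_t)$. Using~\eqref{eq:vol} again,
\[
\sum_jI'_{ij}=\E\int_{S'+x_i}\#\{j\colon y-x_j\in S'\}\,\dx y\le C\,\E|B_{r+1}(\Gamma_t)|^2\le Ct^{2d/\alpha}.
\]
So for each $i$, at most $Ct^{2d/\alpha}/\eps$ indices $j$ have $I_{ij}>2\eps$. Therefore
\[
\E N^2\le e^{2\lambda\eps}(Mp)^2+C\eps^{-1}t^{2d/\alpha}Mp=\big(e^{2\lambda\eps}+o(1)\big)(\E N)^2 .
\]
It follows that $\E\Tc(kA)\ge t\,\P(N>0)\ge(e^{-2\lambda\eps}-o(1))\,b\log k$. Let $\eps\downarrow0$ and $b\uparrow\beta/(\lambda\varrho)$.
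\end{proof}

\end{document}
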